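# Double Young–Capelli bitableaux and quantum immanants: a proof by one trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brini and Teolis proved that a normalized sum of diagonal double Young–Capelli bitableaux is central in $U(\mathfrak{gl}_n)$ and that its eigenvalues are given by a shifted Schur polynomial. We give a short direct proof. On tensor space, a double Young–Capelli bitableau acts through ordinary Young symmetrizers. One trace then gives every eigenvalue as the ratio of determinants that defines the shifted Schur polynomial. The proof uses no straightening law, no hook lemma, no interpolation theorem and no characters of symmetric groups.

## 1. The theorem

Fix $n\ge1$ and a partition $\lambda$ of $k$. All partitions have at most $n$ parts. Let $H(\lambda)$ be the product of the hook lengths of $\lambda$, and put $(t)_d=t(t-1)\cdots(t-d+1)$. The *shifted Schur polynomial* [OO] is

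$$
s^*_\lambda(\mu_1,\dots,\mu_n)=\frac{\det\big[(l_i)_{\lambda_j+n-j}\big]}{\det\big[(l_i)_{n-j}\big]},\qquad l_i=\mu_i+n-i. \tag{1}
$$

The denominator equals $\prod_{i<j}(l_i-l_j)$.

**Virtual letters.** Take *proper* letters $1,\dots,n$ and *virtual* letters $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k$. The $\alpha$'s are odd and all other letters are even. Let $W$ be the complex superspace with these letters as a basis, and let $V=\mathbb C^n$ be the span of the proper letters. The matrix units $e_{ab}$ have parity $|a|+|b|$ and satisfy

$$
[e_{ab},e_{cd}]=\delta_{bc}e_{ad}-(-1)^{|e_{ab}||e_{cd}|}\delta_{ad}e_{cb}.
$$

Those with proper indices generate $U(\mathfrak{gl}_n)\subset U(\mathfrak{gl}(W))$.

A product $e_{a_mb_m}\cdots e_{a_1b_1}$ is *irregular* if, for some $p$, some virtual letter occurs more often among $b_1,\dots,b_p$ than among $a_1,\dots,a_{p-1}$. Let $\mathrm{Irr}$ be the left ideal generated by the irregular products.

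**Bitableaux.** Number the cells of $\lambda$ by $1,\dots,k$, going down successive columns. A filling of $\lambda$ is then a word of length $k$. We need three particular fillings:

- $C$ has $\alpha_j$ throughout column $j$;
- $D$ has $\beta_i$ throughout row $i$;
- $T_0$ has $i$ throughout row $i$.

For fillings $P,Q$ put $e_{P,Q}=e_{P_1Q_1}\cdots e_{P_kQ_k}$. For fillings $S,T$ by proper letters, the *double Young–Capelli bitableau* $[\![S|T]\!]$ is the unique element of $U(\mathfrak{gl}_n)$ congruent modulo $\mathrm{Irr}$ to

$$
M_{S,T}=e_{S,C}\;e_{C,D}\;e_{D,C}\;e_{C,T}.
$$

We check existence and uniqueness in Section 4. The *Schur element* is

$$
\mathbf S_\lambda=\frac{Z}{H(\lambda)},\qquad Z=\sum_S[\![S|S]\!],
$$

where $S$ runs over the proper fillings with strictly increasing columns.

These are the definitions of [BT], with the tableaux transposed and the parities of all letters reversed. Neither change affects the products $M_{S,T}$ or the algebra they lie in.

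Let $V_\mu$ be the irreducible $\mathfrak{gl}_n$-module of highest weight $\mu$.

**Theorem** (Brini–Teolis).

**(a)** $\mathbf S_\lambda$ is central. It acts on every highest weight module of highest weight $\mu\in\mathbb C^n$ as the scalar $s^*_\lambda(\mu)$.

**(b)** For a partition $\mu$, the element $\mathbf S_\lambda$ kills $V_\mu$ unless $\lambda\subseteq\mu$. It acts on $V_\lambda$ as $H(\lambda)$. In particular, its eigenvalue is $\delta_{\lambda\mu}H(\lambda)$ when $|\mu|\le|\lambda|$.

**(c)** For a partition $\mu$, each $[\![S|T]\!]$ kills $V_\mu$ unless $\lambda\subseteq\mu$. The element $[\![T_0|T_0]\!]$ multiplies the highest weight vector of $V_\lambda$ by $H(\lambda)^2$.

**(d)** The $\mathbf S_\lambda$ with $|\lambda|\le m$ form a basis of the central elements of filtration degree at most $m$.

Part (a) says that $\mathbf S_\lambda$ is the quantum immanant of shape $\lambda$; see [OO, Definition 2.3] and [O1, (2.2)]. In [BT], part (a) is Theorem 4.1 and Corollary 4.7, part (b) is Theorems 4.2 and 4.3, and part (d) is Theorem 4.4. Part (c) is Theorem 3.9, where the vanishing is stated for the highest weight vector.

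## 2. Earlier work and what is new

The only earlier proof I know is that of Brini and Teolis [BT]; see also their preprint [BT0]. They first prove (c), inside Schur supermodules. For this they quote:

- the superalgebraic straightening law and standard basis theorem of Grosshans, Rota and Stein [GRS];
- vanishing results from the theory of virtual variables;
- Regonati's hook lemma [R].

They deduce (b). To pass from these special eigenvalues to (a), they use the Harish-Chandra isomorphism and the Sahi–Okounkov characterization theorem [Sa, O1].

Other presentations of quantum immanants are due to Okounkov [O1, O2], Okounkov and Olshanski [OO], Nazarov [N], and Brini and Teolis [BT1]. Molev [Mo] gave a short proof of the associated higher Capelli identities. These works use irreducible characters or matrix elements of symmetric groups, and they do not prove the formula in terms of double bitableaux.

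**What is new here is the proof.** It has three steps.

1. An explicit formula gives the action of $[\![S|T]\!]$ on every tensor power of $V$ (Proposition 4).
2. One trace shows that $Z$ acts on $V_\mu$ as $h\,s^*_\lambda(\mu)$, for a constant $h\neq0$.
3. The same explicit formula shows that $Z$ acts on $V_\lambda$ as $h^2$. This forces $h=H(\lambda)$.

None of the three quoted ingredients is needed, nor is the characterization theorem. No lemma of [BT] is used.

Several ideas are borrowed. The signed action of permutations on tensors is that of Berele and Regev [BR] and of Sergeev. The analogy between Young–Capelli bitableaux and Young symmetrizers is pointed out in [BT]. The action of quantum immanants on tensor powers is studied in [O1, §4] and [OO, §7]. The coefficient extraction in Step 2 is Frobenius's classical one, and the resulting identity is a form of the skew dimension formula [OO, (0.14)].

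**What we assume.** We use the Poincaré–Birkhoff–Witt (PBW) theorem and the following textbook facts [FH, Lectures 14, 15, 24]. The space $V^{\otimes N}$ is a direct sum of modules $V_\mu$ with $\mu\vdash N$, irreducible under both $GL_n$ and $\mathfrak{gl}_n$. A highest weight vector of weight $\mu$ in it generates a copy of $V_\mu$. The trace of $x=\operatorname{diag}(x_1,\dots,x_n)$ on $V_\mu$ is

$$
s_\mu(x)=\det\big[x_i^{\mu_j+n-j}\big]\big/\det\big[x_i^{n-j}\big].
$$

Harish-Chandra's theorem is used only for (d).

## 3. Three classical facts

Nothing in this section is new. We include the proofs so that the argument is complete.

**Lemma 1.** $U(\mathfrak{gl}_n)$ acts faithfully on $\bigoplus_{N\ge0}V^{\otimes N}$.

*Proof.* The polynomial ring $\mathbb C[t_{ij}]=\operatorname{Sym}(V^{\oplus n})$ is a quotient of a direct sum of tensor powers, so it suffices to prove faithfulness there. The element $e_{ij}$ acts as the vector field $\sum_p t_{ip}\,\partial/\partial t_{jp}$, whose value at the identity matrix is $\partial/\partial t_{ji}$. These values are linearly independent. By PBW, a nonzero element of $U(\mathfrak{gl}_n)$ therefore acts as a differential operator with nonzero principal symbol. ∎

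Let $\mathrm{Col},\mathrm{Row}\subseteq\mathfrak S_k$ be the groups preserving each column, respectively each row, of $\lambda$. Let $q$ and $r$ be their orders, and put

$$
A=\sum_{\sigma\in \mathrm{Col}}\operatorname{sgn}(\sigma)\,\sigma,\qquad B=\sum_{\sigma\in \mathrm{Row}}\sigma .
$$

On $V^{\otimes k}$ these are self-adjoint for the standard Hermitian product and commute with $GL_n$. They satisfy $A^2=qA$ and $B^2=rB$.

Write $|P\rangle$ for the basis tensor given by a word $P$, and $\langle P|$ for the dual functional. Put $v=A|T_0\rangle$. This is a tensor product of wedges $1\wedge2\wedge\cdots\wedge m$, one for each column, where $m$ is the length of the column. So $v$ is a highest weight vector of weight $\lambda$.

**Lemma 2** (Young, Weyl). There is a number $h\ne0$ such that

$$
ABv=hv,\qquad \operatorname{tr}_{V^{\otimes k}}(AB\,x^{\otimes k})=h\,s_\lambda(x).
$$

*Proof.* Symmetric tensors are spanned by powers of vectors. So the image of $B$ is spanned by the pure tensors that are constant along rows. These are the tensors $g^{\otimes k}|T_0\rangle$, with $g$ an $n\times n$ matrix, and by density invertible $g$ suffice. Hence the image of $AB$ is spanned by the $g^{\otimes k}v$ and is a copy of $V_\lambda$.

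By Schur's lemma, $AB$ acts on its image as a scalar $h$. This gives both formulas. Finally, $qr\operatorname{tr}(AB)=\operatorname{tr}\big(AB(AB)^*\big)>0$, so $h\neq0$. ∎

**Lemma 3** (see [O1, §2.4]). If $\mu$ is a partition and $\lambda\not\subseteq\mu$, then $s^*_\lambda(\mu)=0$. Also $s^*_\lambda(\lambda)=H(\lambda)$.

*Proof.* If $\mu_p<\lambda_p$, the entries with $i\ge p\ge j$ in the numerator of (1) vanish. This zero block has size $(n-p+1)\times p$, so the determinant is zero.

For $\mu=\lambda$ the matrix is triangular, which gives

$$
s^*_\lambda(\lambda)=\prod_i l_i!\Big/\prod_{i<j}(l_i-l_j).
$$

This is the usual expression for $H(\lambda)$. To verify it, let $\lambda'_c$ be the length of column $c$, and consider the distinct nonnegative integers $b_c=n+c-1-\lambda'_c$. The difference $l_i-b_c$ is the hook length of $(i,c)$ if this is a cell, and is negative otherwise. So no $b_c$ equals any $l_j$. The hook lengths in row $i$, together with the $l_i-l_j$ for $j>i$, are therefore $l_i$ distinct integers in $[1,l_i]$. Their product is $l_i!$. ∎

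## 4. Bitableaux acting on tensors

On $W^{\otimes N}$, the element $e_{ab}$ acts as $\sum_{p=1}^N e_{ab}^{(p)}$. The operator $e^{(p)}_{ab}$ kills a word unless its $p$-th letter is $b$. In that case it changes this letter to $a$. If $e_{ab}$ is odd, it also multiplies by $-1$ for each odd letter to the left of position $p$.

The group $\mathfrak S_N$ permutes positions, with a factor $-1$ whenever two odd letters pass each other. One checks on adjacent transpositions that $\sigma e^{(p)}_{ab}\sigma^{-1}=e^{(\sigma p)}_{ab}$. So permutations commute with every $e_{ab}$. On $V^{\otimes N}$, the actions of $\mathfrak{gl}_n$ and $\mathfrak S_N$ are the usual unsigned ones.

**The element $[\![S|T]\!]$ is well defined.** Use the commutation relations to write $M_{S,T}$ as a combination of products in which all factors with a virtual second index stand on the right. A product ending in such a factor is irregular. The relations preserve the number of virtual first indices minus the number of virtual second indices, and this number is zero for $M_{S,T}$. So the remaining products have only proper indices. This proves existence.

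An irregular product kills $V^{\otimes N}$, because it removes some virtual letter more often than it has created it. Hence $[\![S|T]\!]$ acts on $V^{\otimes N}$ as $M_{S,T}$ does. Uniqueness follows from Lemma 1.

For an operator $X$ on $V^{\otimes k}$ and an injection $\iota:\{1,\dots,k\}\to\{1,\dots,N\}$, let $X^\iota$ denote $X$ acting in positions $\iota(1),\dots,\iota(k)$ of $V^{\otimes N}$.

**Proposition 4.** On $V^{\otimes N}$,

$$
[\![S|T]\!]=\sum_\iota\big(ABA\,|S\rangle\langle T|\big)^\iota, \tag{2}
$$

$$
Z=\frac1q\sum_\iota (ABA)^\iota . \tag{3}
$$

The sums run over all injections and are empty if $N<k$.

*Proof.* **The case $N=k$.** Let $e_{P,Q}$ be any of the four blocks of $M_{S,T}$. One of the words $P,Q$ has only even letters, and the other has only odd letters. In particular they share no letter, so no two factors of the block can act in the same position. On $W^{\otimes k}$ we therefore have

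$$
e_{P,Q}=\sum_{\sigma\in\mathfrak S_k}\sigma\; e^{(1)}_{P_1Q_1}\cdots e^{(k)}_{P_kQ_k}\;\sigma^{-1}
=\pm\sum_{\sigma\in\mathfrak S_k}\sigma\,|P\rangle\langle Q|\,\sigma^{-1}. \tag{4}
$$

To find the sign, note that the middle product changes $Q$ into $P$ from right to left. When position $p$ is changed, the letters to its left are still $Q_1,\dots,Q_{p-1}$. So the sign is $+1$ if the letters of $Q$ are even, and it is $\varepsilon=(-1)^{k(k-1)/2}$ if $Q=C$.

Now $\langle C|\sigma^{-1}|C\rangle$ equals $\operatorname{sgn}\sigma$ on $\mathrm{Col}$ and zero elsewhere. Likewise $\langle D|\sigma^{-1}|D\rangle$ equals $1$ on $\mathrm{Row}$ and zero elsewhere. So (4) gives

$$
e_{D,C}|C\rangle=\varepsilon A|D\rangle,\qquad
e_{C,D}|D\rangle=B|C\rangle,\qquad
e_{S,C}|C\rangle=\varepsilon A|S\rangle .
$$

The blocks commute with permutations, and $\varepsilon^2=1$. Hence

$$
e_{S,C}\,e_{C,D}\,e_{D,C}\,|C\rangle=ABA\,|S\rangle .
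$$

Applying (4) to the last block $e_{C,T}$, we obtain

$$
M_{S,T}=\sum_{\sigma\in\mathfrak S_k}\sigma\,ABA\,|S\rangle\langle T|\,\sigma^{-1}. \tag{5}
$$

This is (2) for $N=k$.

**General $N$.** Apply $M_{S,T}$ to a word in proper letters. Each term of $e_{C,T}$ puts virtual letters in some set $I$ of $k$ positions. Each later block must change virtual letters in $k$ different positions, so it acts exactly on $I$. The letters outside $I$ are even and contribute no signs. Thus $M_{S,T}$ is the sum, over all $I$, of the operator (5) acting in the positions $I$. This is (2).

**The sum $Z$.** The factors of $e_{S,C}$ anticommute, and so do those of $e_{C,S}$. Hence $[\![S|S]\!]$ vanishes if a column of $S$ has a repeated letter, and it is unchanged when entries are permuted within columns. So $qZ$ is the sum of $[\![S|S]\!]$ over *all* proper fillings $S$. Since $\sum_S|S\rangle\langle S|$ is the identity of $V^{\otimes k}$, formula (3) follows from (2). ∎

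## 5. Proof of the theorem

### Centrality

By (3), $Z$ acts on each $V^{\otimes N}$ as a combination of permutations, so it commutes with $\mathfrak{gl}_n$ there. By Lemma 1, $Z$ is central. It therefore acts on a highest weight module of highest weight $\mu\in\mathbb C^n$ by a scalar $z(\mu)$. By PBW, $z$ is a polynomial in $\mu$.

### The trace

Let $m_\mu$ be the multiplicity of $V_\mu$ in $V^{\otimes|\mu|}$. We compute the trace of $Z\,x^{\otimes N}$ on $V^{\otimes N}$ in two ways. By cyclicity of the trace, the relation $A^2=qA$, and Lemma 2,

$$
q^{-1}\operatorname{tr}(ABA\,x^{\otimes k})=h\,s_\lambda(x).
$$

There are $(N)_k$ terms in (3), all with the same trace against $x^{\otimes N}$. Therefore

$$
\sum_{\mu\vdash N}m_\mu\, z(\mu)\,s_\mu(x)=(N)_k\;h\,s_\lambda(x)\,(x_1+\dots+x_n)^{N-k},
$$

where the right side is zero for $N<k$. Divide by $N!$, sum over $N$, and multiply by $\det[x_i^{n-j}]$:

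$$
\sum_\mu\frac{m_\mu\, z(\mu)}{|\mu|!}\,\det\big[x_i^{\mu_j+n-j}\big]
=h\,\det\big[x_i^{\lambda_j+n-j}\exp x_i\big]. \tag{6}
$$

Fix a partition $\mu$, put $l_i=\mu_i+n-i$, and take the coefficient of $x_1^{l_1}\cdots x_n^{l_n}$. The exponents decrease strictly, so on the left only the term indexed by $\mu$ contributes. On the right, use $t^d\exp t=\sum_{l\ge0}(l)_d\,t^l/l!$ in each row. We get

$$
w_\mu\,z(\mu)=h\,\det\big[(l_i)_{\lambda_j+n-j}\big],
\qquad\text{where } w_\mu=\frac{m_\mu\, l_1!\cdots l_n!}{|\mu|!}.
$$

The same computation with the identity operator in place of $Z$ (the case $\lambda=\varnothing$, $h=1$) gives

$$
w_\mu=\det\big[(l_i)_{n-j}\big]\ne0 .
$$

Dividing, we obtain

$$
z(\mu)=h\,s^*_\lambda(\mu). \tag{7}
$$

Partitions are Zariski dense in $\mathbb C^n$, so (7) holds for all $\mu\in\mathbb C^n$.

### The constant

By (5), $[\![S|S]\!]$ kills $|T_0\rangle$ unless $S$ is a rearrangement of $T_0$. If $S$ also has strictly increasing columns, its entries in row $i$ are at least $i$. Comparing the sums of the entries then gives $S=T_0$.

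The stabilizer of the word $T_0$ is $\mathrm{Row}$, so (5) yields

$$
Z\,|T_0\rangle=[\![T_0|T_0]\!]\,|T_0\rangle=BABA\,|T_0\rangle .
$$

Apply $A$, which commutes with $U(\mathfrak{gl}_n)$, and use Lemma 2:

$$
Zv=[\![T_0|T_0]\!]\,v=(AB)^2v=h^2v. \tag{8}
$$

By (7) and Lemma 3, $h^2=z(\lambda)=h\,H(\lambda)$. Since $h\ne0$, we conclude that

$$
h=H(\lambda).
$$

Now (7) proves **(a)**, and Lemma 3 gives **(b)**.

### Individual bitableaux

The second assertion of **(c)** is (8). For the first, let $\lambda\not\subseteq\mu$. Since $w_\mu\neq0$, we may take $V_\mu\subseteq V^{\otimes|\mu|}$.

The operator $ABA=r^{-1}(BA)^*(BA)$ is positive semidefinite. By (b) and (3), the sum of the $(ABA)^\iota$ kills $V_\mu$. By positivity, each of them kills $V_\mu$, so their images are orthogonal to $V_\mu$. By (2), the image of $[\![S|T]\!]$ is then orthogonal to $V_\mu$ as well. But $[\![S|T]\!]$ lies in $U(\mathfrak{gl}_n)$ and so preserves $V_\mu$. Hence it kills $V_\mu$.

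### The basis

Harish-Chandra's theorem (see [OO, §2]) says that taking eigenvalues is an isomorphism from the centre of $U(\mathfrak{gl}_n)$ onto the symmetric polynomials in $l_1,\dots,l_n$, and that it takes filtration degree to degree.

By (1), $s^*_\lambda$ is symmetric in the $l_i$, with top homogeneous part $s_\lambda(l_1,\dots,l_n)$. The $s_\lambda$ with $|\lambda|\le m$ form a basis of the symmetric polynomials of degree at most $m$. Hence so do the $s^*_\lambda$, and **(d)** follows from (a). ∎
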